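\documentclass[pre,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\kT}{k_BT}
\newcommand{\kb}{\bar\kappa}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\s}{{\bf s}}

\begin{document}
\title{Statistical mechanics of the saddle-splay modulus of a fluid membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact expressions for all the Helfrich coefficients of a fluid
membrane held near a closed surface. They involve only correlation functions
of the flat membrane and allow for many-body forces, with or without solvent.
The derivation assumes that correlations decay exponentially along a
thermodynamic path, and comes with an error bound. The saddle-splay modulus
$\kb$ is the second moment of the lateral stress profile plus three further
terms. One of them, the response to intrinsic curvature, is obtained by
thermodynamic integration of a two-point correlation function. Two exact
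calculations show that it cannot be dispensed with. For central forces, no
virial expression in the pair density reproduces $\kb$. In a solvable model,
no rational combination of finitely many flat-state averages does.
\end{abstract}
\maketitle

\section{Introduction}

A lipid bilayer is so thin compared with its lateral size that its free energy
may be regarded as a functional of a surface $\Sigma$. To second order in the
principal curvatures $c_1$ and $c_2$ this functional is \cite{helfrich}
\begin{equation}
\Omega=\int_\Sigma dA\left[\sigma+mJ+\tfrac12\kappa J^2+\kb K\right],
\qquad J=c_1+c_2,\quad K=c_1c_2 .
\label{helf}
\end{equation}
Here $\sigma$ is the surface tension, $m$ sets the spontaneous curvature,
$\kappa$ is the bending modulus and $\kb$ is the saddle-splay modulus. The last
of these enters the cost of fusion, of fission and of forming a vesicle. It is
also the hardest to determine, because the Gauss--Bonnet theorem hides it from
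the undulation spectrum.

There have been many attempts to extract $\kb$ from a flat membrane. Continuum
arguments identify it with the second moment of the lateral stress profile
\cite{helfrich81,szleifer}. For the liquid--vapor interface there are
expressions in terms of the planar pair density \cite{bb} and of the direct
correlation function \cite{blokhuis}. Farago and Pincus \cite{fp}
differentiated the partition function of a membrane in a deformed container.
For central forces they obtained $\sigma$, $\kappa$ and $\kb$ as averages that
can be sampled in one flat simulation. More recently Noguchi \cite{noguchi}
introduced a virtual bending method, which admits many-body forces and adds
variance terms to the stress moments. Three difficulties remain.
\begin{itemize}
\item The stress moment disagrees with the value of $\kb$ measured by letting
membrane patches close into vesicles \cite{hu1,hu2}. It also depends on how
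many-body forces are decomposed \cite{torres}. In one model, different
decompositions give values of $\kb/\kappa$ from $-1.79$ to $+0.04$
\cite{nakagawa}.
\item The formulas that include stress fluctuations are restricted. Those of
Ref.~\cite{fp} need pair forces and a solvent. Virtual bending has been found
accurate only for thin membranes without solvent \cite{noguchi}.
\item A plane cannot be mapped isometrically onto a sphere. One can bend each
interacting pair separately, but these local maps do not fit together into a
change of variables in the partition function.
\end{itemize}

In this paper we derive Eq.~(\ref{helf}) from the partition function on an
arbitrary large closed surface, and find that
\begin{equation}
\kb=\int dn\,n^2\tau(n)
+\frac{1}{24A}\Big\langle\sum_{i<j}t_{ij}s_{ij}^4\Big\rangle-G+\kb_{\rm t}.
\label{main}
\end{equation}
The first term is the second moment of the stress profile. The second is a
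higher moment of the pair virial, and $G$ is a weighted shear modulus. These
three are averages in a single flat state. The ``topological'' term
$\kb_{\rm t}$ resolves the third difficulty. Only its \emph{derivatives} with
respect to thermodynamic parameters are flat-state averages, and we show that
in general this cannot be improved.

Several ingredients are borrowed. The change of variables follows
Ref.~\cite{fp}, and the structure ``Born term minus variance'' is that of
Refs.~\cite{shh,fp,noguchi}. Lishchuk \cite{lishchuk} obtained $\kb$ for
adsorbed hard disks by integrating an approximate equation of state on a curved
surface. Flat-space Kubo formulas for the response to curvature are known in
relativistic hydrodynamics \cite{kovtun}, and a related density response is
known for quantum Hall states \cite{can}. Cluster expansions of rigidity
constants have been studied for fluids at curved walls \cite{urrutia}. To our
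knowledge, the complete expression (\ref{main}), its derivation with a
controlled error, and the two impossibility results are new.

Section~\ref{route} defines the model and expands its free energy.
Section~\ref{expr} gives the elastic coefficients, and section~\ref{exact}
contains the two exact calculations. We conclude in section~\ref{summary}. The
error estimates are in the Appendix.

\section{The equilibrium route on a closed surface}
\label{route}

\subsection{The model}

Let $\Sigma$ be a fixed smooth closed embedded surface, enlarged by a factor
$R$. Denote its points by ${\bf X}(\s)$, its unit normal by $\boldsymbol\nu$
and its curvature tensor by $b=\nabla\boldsymbol\nu$. The container is the
shell ${\bf X}(\s)+n\boldsymbol\nu(\s)$ with $|n|<D$, whose volume element is
$\det(1+nb)\,dA\,dn$. It holds molecules of finitely many species $\alpha$,
solvent included if there is any, at activities $z_\alpha=e^{\beta\mu_\alpha}$,
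where $\beta=1/\kT$. A guiding potential $V(n)$, which may depend on the type
of atom, keeps the membrane near $\Sigma$. A strictly two-dimensional layer,
$n\equiv0$, is also allowed.

The interaction energy $U$ is a function of the squared distances
$q_{ij}=r_{ij}^2$ between atoms. We write $t_{ij}=\partial U/\partial q_{ij}$,
which equals $u'(r_{ij})/2r_{ij}$ for a pair potential $u$. Relative to the
measure $dA\,dn$ for each atom, the grand canonical weight is $e^{-\beta H}$
with
\begin{equation}
H=U+\sum_i\left[V(n_i)-\kT\ln\det(1+n_ib)\right]-\sum_\alpha\mu_\alpha N_\alpha .
\label{ham}
\end{equation}
We denote the grand potential by $\Omega(\Sigma)$, and write
$\av{F;F'}=\av{FF'}-\av F\av{F'}$. We make two assumptions.

(A) \emph{Interactions.} $U$ is a sum of terms that each involve a bounded
number of atoms. Terms coupling different molecules have finite range, bonded
terms limit the size of a molecule, and pair terms are infinite inside a core.
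Each term $\Phi$ of $U$ or $V$ is bounded below and smooth where finite, and
$e^{-\beta\Phi}$ is continuous. Any power of any derivative of $\Phi$,
multiplied by $e^{-\beta\Phi}$, is bounded.

(B) \emph{A one-phase path.} The state of interest, $\lambda=1$, is joined to
the empty state, $\lambda=0$, by a smooth path. Activities, temperature and
potentials may all vary along it, and (A) holds uniformly, derivatives with
respect to $\lambda$ included. Along the path the \emph{flat} system forgets
its boundary conditions, in the following sense. Take a disk of radius $r'$ and
any two configurations outside it whose atoms are at least half a core diameter
apart. The two resulting distributions in the concentric disk of radius $r$
differ in total variation by at most $Cr'^{\,p}e^{-(r'-r)/\xi}$, with constants
$C,p,\xi$.

Assumption (B) is the usual weak mixing condition, and it expresses that the
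path meets no phase transition. It makes the infinite flat state unique, and
hence invariant under translations, rotations and reflections of the plane. It
always holds at small activities. In that case a cell of fixed size is occupied
with probability $O(z)$ whatever its surroundings, so Dobrushin's uniqueness
criterion applies \cite{georgii}. Nothing is assumed about the curved system.

\subsection{Distances in the shell}

Let $g$ be the geodesic distance between the base points of atoms $i$ and $j$,
and let ${\bf v}$ be the tangent vector of length $g$ at the midpoint of the
geodesic. Along a geodesic with unit tangent ${\bf e}$ one has
${\bf e}'=-b({\bf e},{\bf e})\boldsymbol\nu$ and $\boldsymbol\nu'=b{\bf e}$.
Integrating, and omitting terms linear in $\nabla b$ and terms of order
$R^{-3}$, we get
\[
|{\bf X}_i-{\bf X}_j|^2=g^2-\tfrac1{12}b({\bf v},{\bf v})^2,\qquad
({\bf X}_i-{\bf X}_j)\cdot\boldsymbol\nu_i=\tfrac12 b({\bf v},{\bf v}),\qquad
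\boldsymbol\nu_i\cdot\boldsymbol\nu_j=1-\tfrac12|b{\bf v}|^2 .
\]
Now choose Riemann normal coordinates $\s$ about a point of $\Sigma$, and let
$\s_{ij}=\s_i-\s_j=(x_{ij},y_{ij})$. In these coordinates
\begin{equation}
g^2=s_{ij}^2-\tfrac13K(\s_i\times\s_j)^2+O(R^{-3}),\qquad
dA=\left[1-\tfrac16Ks^2+O(R^{-3})\right]d^2s .
\label{normal}
\end{equation}
With $b$ and $K$ evaluated at the origin, it follows that
\begin{align}
q_{ij}&=q^b_{ij}-\tfrac13K(\s_i\times\s_j)^2+(\text{linear in }\nabla b)+O(R^{-3}),
\label{q}\\
q^b_{ij}&=s_{ij}^2+(n_i-n_j)^2+(n_i+n_j)\,b(\s_{ij},\s_{ij})
+n_in_j|b\s_{ij}|^2-\tfrac1{12}b(\s_{ij},\s_{ij})^2 .
\label{qb}
\end{align}
The terms linear in $\nabla b$, here and in $\det(1+nb)$, are of order
$R^{-2}$. They contract a tensor of rank three with lateral vectors, so they
change sign when every $\s_i$ is reversed.

The distance $q^b_{ij}$ depends on lateral positions only through $\s_{ij}$. We
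may therefore define an \emph{auxiliary system} on a flat periodic box of area
$A$, by using $q^b_{ij}$ for interacting atoms and a constant tensor $b$ in
Eq.~(\ref{ham}). Let $\omega(b)$ be its grand potential per unit area. This
system is what results from bending every interaction separately. It is not the
curved membrane, because it omits the two terms proportional to $K$ in
Eq.~(\ref{normal}). These add $KW$ to $H$, where
\begin{equation}
W={\cal K}U+\frac{\kT}{6}\sum_is_i^2,\qquad
{\cal K}=-\frac13\sum_{i<j}(\s_i\times\s_j)^2\frac{\partial}{\partial q_{ij}} .
\label{W}
\end{equation}

\subsection{The free energy}

The quantity $W$ grows with the distance from the origin, and no single chart
covers $\Sigma$. We therefore cannot expand $\Omega$ directly. Its derivative
along the path, however, is the integral of a local average, and a local
average needs only one chart.

Share each term of $\partial_\lambda(\beta H)$ equally among the atoms it
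involves, so that $\partial_\lambda(\beta H)=\sum_io_i$. Let
$o=\sum_i\delta(\s_i)\,o_i$ be the density of this quantity at the origin of
the chart. Then, exactly,
\begin{equation}
\partial_\lambda(\beta\Omega)=\int_\Sigma dA\,\av o_\Sigma ,\qquad
\partial_\lambda\left[\beta\omega(b)\right]=\av o_b ,
\label{adsorb}
\end{equation}
where the second relation uses the translation invariance of the auxiliary
system.

We expand $\av o_\Sigma$ to second order in $1/R$ about the flat state, using
Eq.~(\ref{q}). The terms generated by $q^b_{ij}$ and $\det(1+nb)$ are those of
$\av o_b$. The remaining perturbations are already of order $R^{-2}$, so they
enter linearly. Those containing $\nabla b$ drop out, since $o$ and the flat
state are even under $\s\to-\s$. The one containing $K$ changes $o$ by
$K{\cal K}o$ and $H$ by $KW$. Hence
\begin{equation}
\av o_\Sigma=\partial_\lambda\left[\beta(\omega_0+\omega_1+\omega_2)\right]
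+K\left[\av{{\cal K}o}-\beta\av{o;W}\right]+O(R^{-3}\ln^pR).
\label{local}
\end{equation}
Here $\omega_k$ is the term of order $k$ in the Taylor expansion of
$\omega(b)$. From now on, averages without a subscript refer to the flat state
in the limit $A\to\infty$. The Appendix proves that these averages converge,
and that the error estimate holds uniformly on $\Sigma$ and in $\lambda$ for
some power $p$.

By isotropy $\omega_0=\sigma$, $\omega_1=mJ$ and
$\omega_2=\frac12\kappa J^2+\kb_{\rm m}K$, which defines the four coefficients.
Both $\Omega$ and $\omega$ vanish in the empty state. Integrating
Eq.~(\ref{local}) over $\Sigma$ and over $\lambda$ gives our central result.
\emph{Under} (A) \emph{and} (B), \emph{Eq.}~(\ref{helf}) \emph{holds for a
surface of any shape and genus, with an error $O(R^{-1}\ln^pR)$, and}
\begin{equation}
\kb=\kb_{\rm m}+\kb_{\rm t},\qquad
\beta\kb_{\rm t}=\int_0^1d\lambda\left[\av{{\cal K}o}-\beta\av{o;W}\right]_\lambda .
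\label{top}
\end{equation}
If the path starts from a state other than the empty one, the same argument
gives the differences of the coefficients between its end points.

\section{Thermodynamic expressions for the elastic coefficients}
\label{expr}

It remains to expand $\omega(b)$. Take $b={\rm diag}(c_1,c_2)$ and define
\begin{equation}
Q^x_{ij}=(n_i+n_j)x_{ij}^2,\qquad
M_x=\sum_{i<j}t_{ij}Q^x_{ij}-\kT\sum_in_i,\qquad
B_{xy}=\sum_{i<j}\sum_{k<l}
\frac{\partial^2U}{\partial q_{ij}\partial q_{kl}}Q^x_{ij}Q^y_{kl},
\end{equation}
and similarly $Q^y$, $M_y$, $B_{xx}$ and $B_{yy}$. From Eqs.~(\ref{ham}) and
(\ref{qb}), the first and second order parts of $H$ are
\begin{align}
H_1&=c_1M_x+c_2M_y,\nonumber\\
H_2&=\sum_{i<j}t_{ij}\left[n_in_j(c_1^2x_{ij}^2+c_2^2y_{ij}^2)
-\tfrac1{12}(c_1x_{ij}^2+c_2y_{ij}^2)^2\right]\nonumber\\
&\quad+\tfrac12\left(c_1^2B_{xx}+2c_1c_2B_{xy}+c_2^2B_{yy}\right)
+\tfrac12\kT(c_1^2+c_2^2)\sum_in_i^2 .
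\label{H2}
\end{align}
The cumulant expansion gives $A\omega_1=\av{H_1}$ and
$A\omega_2=\av{H_2}-\frac12\beta\av{H_1;H_1}$.

\subsection{The surface tension and the spontaneous curvature}

Define the lateral stress profile by assigning half of each pair virial to each
of the two atoms \cite{harasima}:
\begin{equation}
\tau(n)=\frac1A\Big\langle\sum_i\delta(n-n_i)
\Big[-\kT+\tfrac12\sum_{j\ne i}t_{ij}s_{ij}^2\Big]\Big\rangle .
\end{equation}
This is minus the lateral pressure. Dilating the box, and evaluating
$\av{H_1}$, we recover the familiar relations
\begin{equation}
\sigma=\int dn\,\tau(n),\qquad m=\int dn\,n\,\tau(n).
\end{equation}
With a solvent at pressure $P$ one usually adds $P$ times the volume of the
shell to $\Omega$. This replaces $\tau$ by $\tau+P$ here and in
Eq.~(\ref{main}).

\subsection{The bending modulus}

Set $c_2=0$. In an isotropic state $x_{ij}^2$ averages to $s_{ij}^2/2$ and
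$x_{ij}^4$ to $3s_{ij}^4/8$, so
\begin{equation}
A\kappa=\Big\langle\kT\sum_in_i^2
+\sum_{i<j}t_{ij}\left(n_in_js_{ij}^2-\tfrac1{16}s_{ij}^4\right)+B_{xx}\Big\rangle
-\beta\av{M_x;M_x}.
\label{kappa}
\end{equation}
Unlike the expression of Ref.~\cite{fp}, this contains no absolute lateral
coordinates, so periodic images need no special treatment. The terms in $\kT$
account exactly for the volume element. The membrane may therefore be thick,
and a solvent may be present or absent.

\subsection{The saddle-splay modulus}

Set $c_1=-c_2=c$, so that $\omega_2=-\kb_{\rm m}c^2$. Write $M_-=M_x-M_y$ and
$B_-=B_{xx}-2B_{xy}+B_{yy}$. Since $(x_{ij}^2-y_{ij}^2)^2$ averages to
$s_{ij}^4/2$,
\begin{equation}
A\kb_{\rm m}=\Big\langle-\kT\sum_in_i^2
-\sum_{i<j}t_{ij}\left(n_in_js_{ij}^2-\tfrac1{24}s_{ij}^4\right)
-\tfrac12B_-\Big\rangle+\tfrac12\beta\av{M_-;M_-}.
\label{km}
\end{equation}
We now define
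\begin{equation}
AG=\tfrac12\Big\langle B_-+\sum_{i<j}t_{ij}(n_i+n_j)^2s_{ij}^2\Big\rangle
-\tfrac12\beta\av{M_-;M_-}.
\label{G}
\end{equation}
Because $\frac12(n_i+n_j)^2-n_in_j=\frac12(n_i^2+n_j^2)$, Eqs.~(\ref{top}),
(\ref{km}) and (\ref{G}) combine to give Eq.~(\ref{main}).

Equation (\ref{G}) is the stress-fluctuation formula for the lateral shear
modulus, with each pair weighted by its height. If all atoms lie at one height,
$G$ is proportional to the ordinary shear modulus, which is zero in a fluid. In
a thick membrane it need not vanish. It is a microscopic counterpart of the
twist term of continuum theories \cite{terzi}.

The term $\kb_{\rm t}$ simplifies when the path changes only the activities.
Then $o$ is a combination of the molecular densities $\hat\rho_\alpha$ at the
origin, ${\cal K}o=0$, and
$\partial\kb_{\rm t}/\partial\mu_\alpha=\beta\av{\hat\rho_\alpha;W}$. Introduce
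the Irving--Kirkwood lateral stress \cite{ik},
\begin{equation}
\hat\tau_{ac}(\s)=-\kT\delta_{ac}\sum_i\delta(\s-\s_i)
+2\sum_{i<j}t_{ij}s^a_{ij}s^c_{ij}\int_0^1d\gamma\,
\delta(\s-\s_j-\gamma\s_{ij}).
\end{equation}
The product $\s\times\s_{ij}$ is constant along the segment from $\s_j$ to
$\s_i$, where its square is $(\s_i\times\s_j)^2$. Therefore
\begin{equation}
W=-\frac16\int d^2s\left(y^2\hat\tau_{xx}+x^2\hat\tau_{yy}-2xy\,\hat\tau_{xy}\right).
\label{Wtau}
\end{equation}
Let $C_{ac}({\bf k})$ be the Fourier transform of
$\av{\hat\rho_\alpha(0);\hat\tau_{ac}(\s)}$. By isotropy
$C_{ac}=(C_0+C_1k^2)\delta_{ac}+C_2k_ak_c+O(k^4)$, and Eq.~(\ref{Wtau}) gives
$\av{\hat\rho_\alpha;W}=(2C_1-C_2)/3$.

For a test field ${\bf w}(\s)$ one has
$\int d^2s\,\hat\tau_{ac}\partial_aw_c
=\sum_i[{\bf w}(\s_i)\cdot\nabla_iU-\kT\,\nabla\cdot{\bf w}(\s_i)]$.
Integration by parts in the Gibbs average then yields
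\[
\Big\langle F\int d^2s\,\hat\tau_{ac}\partial_aw_c\Big\rangle
=\kT\Big\langle\sum_i{\bf w}(\s_i)\cdot\nabla_iF\Big\rangle .
\]
Taking for $F$ a smeared density shows that the longitudinal part of $C_{ac}$
equals $-\kT\rho_\alpha$ for every ${\bf k}$, where
$\rho_\alpha=\av{\hat\rho_\alpha}$. Thus $C_0=-\kT\rho_\alpha$ and $C_2=-C_1$,
and we obtain
\begin{equation}
\frac{\partial\kb_{\rm t}}{\partial\mu_\alpha}
=\lim_{k\to0}\frac{\rho_\alpha+\beta C_{yy}(k\hat{\bf x})}{k^2}.
\label{kubo}
\end{equation}
The missing part of $\kb$ is thus fixed by the correlation of the density with
the \emph{transverse} stress, which can be sampled in a flat periodic box.

A many-body energy can sometimes be written as a function of distances in more
than one way. The choice may change the $t_{ij}$, and with them the separate
terms of Eq.~(\ref{main}). It cannot change their sum, which is a coefficient
of $\Omega(\Sigma)$.

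\section{Exact results}
\label{exact}

We now ask whether the integration in Eq.~(\ref{top}) could be replaced by an
average in a single state.

\subsection{A layer with central forces}

Consider one species of atoms at $n=0$, with a pair potential $u(r)$ that
depends on the distance in space. Let $\rho^{(2)}(r)$ be the flat pair density
and $I=\int d^2r\,r^3u'\rho^{(2)}$. Equations (\ref{kappa}) and (\ref{km})
reduce to
\begin{equation}
\kappa=-I/64,\qquad \kb_{\rm m}=I/96 .
\label{thin}
\end{equation}
The stress moment vanishes for this layer. So do the expressions of
Ref.~\cite{fp} for $\kappa$ and $\kb$, since each of their terms contains the
normal separation of a pair.

At small activity the Mayer series converge and can be treated term by term.
Let $f=e^{-\beta u}-1$. By Eq.~(\ref{top}), $-\beta\kb_{\rm t}$ is the
coefficient of $K$ in the Mayer series per unit area, computed with geodesic
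distances. We place one atom at the origin and use Eq.~(\ref{normal}). The
single bond is $f_0+Kf_K$, with $f_0=\int d^2r\,f$ and
$f_K=-\frac16\int d^2r\,r^2f$. The triangle is ${\cal T}+K{\cal T}_K$, where
${\cal T}=\int d^2s_1d^2s_2\,f(s_1)f(s_2)f(s_{12})$ and
\begin{equation}
{\cal T}_K=-\int d^2s_1d^2s_2\,f(s_1)f(s_2)
\left[\frac{s_1^2+s_2^2}{6}f(s_{12})
+\frac{(\s_1\times\s_2)^2}{3}\frac{f'(s_{12})}{2s_{12}}\right].
\end{equation}
Adding the bond, the three chains and the triangle gives
\begin{equation}
-\beta\kb_{\rm t}=\tfrac12z^2f_K+z^3\left(f_0f_K+\tfrac16{\cal T}_K\right)+O(z^4).
\label{mayer}
\end{equation}
On the other hand,
$\rho^{(2)}=z^2e^{-\beta u}[1+z(2f_0+f*f)+O(z^2)]$, where $*$ denotes
convolution, and $\int d^2r\,r^3f'=24f_K$. Hence
\begin{equation}
-\frac{\beta I}{48}=\tfrac12z^2f_K
+z^3\left[f_0f_K+\frac1{48}\int d^2r\,r^3f'\,(f*f)\right]+O(z^4).
\label{mayerI}
\end{equation}
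At order $z^2$, then, $\kb_{\rm t}=I/48$ is twice as large as $\kb_{\rm m}$,
and $\kb=I/32=-2\kappa$. At the next order,
\begin{equation}
2\kappa+\kb=-\kT z^3\Delta+O(z^4),\qquad
\Delta=\frac{{\cal T}_K}{6}-\frac1{48}\int d^2r\,r^3f'\,(f*f).
\label{Delta}
\end{equation}

For $f=-e^{-r^2/a^2}$ all the integrals are Gaussian. One finds
${\cal T}=-\pi^2a^4/3$. Under the normalized weight of the triangle,
$\av{s_1^2}=2a^2/3$, $\av{s_1^4}=8a^4/9$ and
$\av{(\s_1\times\s_2)^2}=a^4/6$. Thus
${\cal T}_K=(-\frac29+\frac1{18})a^2{\cal T}=-a^2{\cal T}/6$, and
$\Delta=(-\frac1{36}+\frac1{27})a^2{\cal T}$. The result is
\begin{equation}
2\kappa+\kb=\frac{\pi^2}{324}\,\kT z^3a^6+O(z^4).
\label{gauss}
\end{equation}

This value can be checked directly on a sphere, with $a=1$. In terms of the
chord length the area element is exactly $2\pi r\,dr$, so bonds and chains have
no curvature correction. The triangle equals $\sum_l(2l+1)f_l^3$. With
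$L=l(l+1)$ and $i_l$ the modified spherical Bessel function,
\[
f_l=-4\pi R^2e^{-2R^2}i_l(2R^2)
=-\pi\exp\left[-\frac{L}{4R^2}-\frac{L}{16R^4}+\frac{L^2}{192R^6}+\cdots\right].
\]
The Euler--Maclaurin formula,
$\sum_l(2l+1)h(L)\simeq\int_0^\infty h\,dL+h(0)/3$, gives
$-\pi^3(\frac43R^2+\frac2{27})$ for the sum. Multiplying by $-\kT z^3/6$, we
find the constant $\pi^3\kT z^3/81$ in $\Omega$. This is $4\pi$ times
Eq.~(\ref{gauss}), as it should be.

The integrals in $\Delta$ change little when $u$ is given a small core and a
distant cutoff. So there are potentials that obey (A), decrease strictly
between core and cutoff, and have $\Delta\neq0$. For such a potential, suppose
that
\begin{equation}
\kb=\int d^2r\,w(r)\rho^{(2)}(r)
\label{virial}
\end{equation}
at all temperatures and small activities. The kernel $w$ is supported where the
force acts. It may depend on $u$ in any way, but not on $T$ or $z$. The order
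$z^2$ requires $\int d^2r\,(w-r^3u'/32)\,e^{-\beta u}=0$ for all $\beta$. Since
$u$ is monotonic, uniqueness of the Laplace transform forces $w=r^3u'/32$. Then
$2\kappa+\kb=0$ by Eq.~(\ref{thin}), which contradicts Eq.~(\ref{Delta}).

\emph{No virial expression of the form} (\ref{virial}) \emph{is therefore
exact.} This covers every choice of stress contour. It also covers any virtual
bending applied to each pair separately, because the first-order energy change,
and hence its variance, vanishes for a planar layer.

\subsection{A solvable model}

One might still hope for a formula that uses higher correlation functions. The
following model rules this out in general. It lies outside class (A), but we
solve it directly.

Place non-interacting particles on $\Sigma$ at activity $z$. Let each vertex of
their Voronoi tessellation be a binding site that holds at most one ligand,
with activity $\zeta$. Summing over the ligands gives a factor $1+\zeta$ for
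each vertex. By Euler's formula, $N\ge2$ particles in general position on a
sphere produce $2N-4$ vertices. With $\rho=z(1+\zeta)^2$, the grand partition
function is
\begin{equation}
e^{-\beta\Omega}=1+zA+(1+\zeta)^{-4}\left(e^{\rho A}-1-\rho A\right).
\end{equation}
Up to exponentially small terms, $\Omega=-\kT\rho A+4\kT\ln(1+\zeta)$. A
cylinder with periodic ends is intrinsically a flat torus. It has $2N$
vertices, so $\Omega=-\kT\rho A$ to the same accuracy. Comparison with
Eq.~(\ref{helf}) gives $m=\kappa=0$ and
\begin{equation}
\kb=\frac{\kT}{\pi}\ln(1+\zeta)=-\frac{\kT}{\pi}\ln(1-\theta),\qquad
\theta=\frac{\zeta}{1+\zeta}.
\label{vor}
\end{equation}

In the flat state the particles form a Poisson process of density $\rho$, and
each vertex is occupied independently with probability $\theta$. At fixed
$\rho$ and $T$, a correlation function that involves $k$ ligands is $\theta^k$
times a distribution independent of $\theta$.

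Call an average \emph{mechanical} if it is a linear functional of finitely many
correlation functions, with kernels that may depend on the interactions and on
$T$ but not on the activities. Virials and stress moments are of this type, and
stress fluctuations of any finite order are built from such averages. In the
present model every mechanical average is a polynomial in $\theta$, whereas
Eq.~(\ref{vor}) is not a rational function. Hence \emph{no rational combination
of finitely many mechanical averages equals $\kb$.} The derivative of $\kb$
with respect to the ligand chemical potential is $\theta/\pi$, which is
mechanical, as Eq.~(\ref{kubo}) would suggest.

\section{Summary and Discussion}
\label{summary}

We have derived the Helfrich free energy of a molecular fluid membrane on a
closed surface and expressed its coefficients through the flat state. The
tension, the spontaneous curvature and the bending modulus are averages in one
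such state. The saddle-splay modulus, Eq.~(\ref{main}), contains in addition
the term $\kb_{\rm t}$, which must be integrated along a path, as an entropy
must. This term is not a small correction in general. It makes up two thirds of
$\kb$ in a dilute layer. In the solvable model it makes up all of $\kb$ and can
be arbitrarily large. The second moment of the stress profile would therefore
fail to give $\kb$ even if the local stress were unambiguous.

The result has limits. The coefficients belong to a membrane guided along
$\Sigma$, so they include only the undulations that the guide permits, and they
depend on the guide and the container. Assumption (B) is established here only
at small activity. For a dense bilayer it is the hypothesis that underlies any
thermodynamic integration, and the path must avoid the condensation transition,
for instance by passing through high temperature. Long-range forces are not
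covered. Finally, no simulations are reported. We have identified the terms
that the stress moment omits, but their size in the lipid models of
Refs.~\cite{hu1,hu2} remains to be measured, using Eqs.~(\ref{main}), (\ref{G})
and (\ref{top}).

\appendix
\section{Error estimates}

Let $\epsilon=1/R$, and consider a disk of radius $\ell=\ln^2R$ about the
origin of the normal coordinates. A molecule belongs to a region if its first
atom does. Below, $\Pi$ denotes a constant times a power of $\ell$, uniform in
$\lambda$ and in the choice of origin.

Let ${\bf X}_0$ and $\boldsymbol\nu_0$ describe the unenlarged surface in
normal coordinates, with ${\bf X}_0(0)=0$. An atom then lies at
$\epsilon^{-1}{\bf X}_0(\epsilon\s)+n\boldsymbol\nu_0(\epsilon\s)$, which is
smooth in $\epsilon$ down to $\epsilon=0$. The first three
$\epsilon$-derivatives of the $q_{ij}$ and of the volume elements are therefore
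bounded by $\Pi$ within interaction range of the disk. For large $R$, no other
part of $\Sigma$ comes within that range.

Fix the coordinates $\eta$ of the molecules outside the disk, as drawn from the
curved ensemble, and let $\epsilon'$ vary in $[0,\epsilon]$. Distances change
by at most $\epsilon\Pi$, so $\eta$ is an allowed boundary condition in (B).

\emph{Moments.} The cores bound the number of atoms per unit area. Inserting a
molecule therefore lowers the energy by at most a constant. To bound the
average of $|\partial\Phi|^k$ for a term $\Phi$, integrate over those of its
molecules that lie in the disk, with the rest held fixed. The result is at most
a constant times $\sup|\partial\Phi|^ke^{-\beta\Phi}$, which is finite by (A).
Sums of such derivatives over a unit area thus have bounded moments of all
orders, uniformly in $\eta$ and $\epsilon'$.

The same insertion removes the delta function from $o$. We have
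$\av o=\av{\tilde o}$, where $\tilde o$ is the integral of $o_i$ over an added
molecule with atom $i$ at the origin, weighted by its activity and Boltzmann
factor. The activity cancels the factor $1/z_\alpha$ in $o_i$. By (A),
$\tilde o$ and its $\epsilon'$-derivatives are bounded, and they depend only on
molecules within a fixed distance of the origin.

\emph{Taylor expansion.} Let $\varphi_\eta(\epsilon')$ be the conditional
average of $\tilde o$ in the disk. Its third derivative is a finite sum of
joint cumulants of $\tilde o$, its derivatives, and derivatives of $\beta H$.
Each derivative of $\beta H$ is a sum of $O(\ell^2)$ local terms with
coefficients bounded by $\Pi$. Hence $|\varphi_\eta'''|\le\Pi$, and
$\varphi_\eta(\epsilon)$ equals its second-order Taylor polynomial up to
$\epsilon^3\Pi$.

\emph{The coefficients.} These are flat-state cumulants with at most three
factors, one of which is located at the origin. Divide the other factors into
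annuli of unit width.

Let $F$ be supported within radius $r$, and $F'$ beyond radius $r'$, and
condition on the exterior of radius $r'$. By (B), the moment bounds and the
Cauchy--Schwarz inequality, the conditional mean of $F$ varies by at most a
power of $r'$ times $e^{-(r'-r)/2\xi}$. The covariance $\av{F;F'}$ obeys a
bound of the same form.

If the outermost annulus in a cumulant has radius $r$, its factors split into
an inner and an outer group, separated by a gap of at least
$r/2-{\rm const}$. The cumulant is then bounded by a power of $r$ times
$e^{-r/4\xi}$. The sums over annuli therefore converge absolutely in the
infinite plane, and the annuli beyond $\ell/2$ contribute at most
$\Pi e^{-\ell/8\xi}$. For the remaining annuli, (B) lets us replace the
conditional ensemble by the infinite flat state, with an error no larger than
this. Since $\ell=\ln^2R$, these errors are smaller than any power of $1/R$.

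The resulting coefficients do not depend on $\eta$. Averaging over $\eta$ gives
the second-order expansion of $\av o_\Sigma$ with error $O(R^{-3}\ln^pR)$.

\emph{The auxiliary system.} In a finite periodic box, the second relation in
Eq.~(\ref{adsorb}) is exact and can be differentiated twice with respect to $b$
at $b=0$. Conditioning on the exterior of a disk shows that the preceding
bounds also hold in the box. The cumulants on the right-hand side therefore
converge as $A\to\infty$, uniformly in $\lambda$, to the terms of
$\av o_\Sigma$ generated by $q^b_{ij}$ and $\det(1+nb)$. The means and
variances per unit area that define $\omega_1$ and $\omega_2$ converge by the
covariance bound. Integration over $\lambda$ thus commutes with the limit,
which identifies those terms with $\partial_\lambda(\beta\omega_k)$. This
completes the proof of Eq.~(\ref{local}).

\begin{thebibliography}{99}
\bibitem{helfrich} W. Helfrich, Z. Naturforsch. C {\bf 28}, 693 (1973).
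\bibitem{helfrich81} W. Helfrich, in {\it Physics of Defects}, edited by
R. Balian, M. Kl\'eman and J.-P. Poirier (North-Holland, Amsterdam, 1981).
\bibitem{szleifer} I. Szleifer, D. Kramer, A. Ben-Shaul, W. M. Gelbart and
S. A. Safran, J. Chem. Phys. {\bf 92}, 6800 (1990).
\bibitem{bb} E. M. Blokhuis and D. Bedeaux, J. Chem. Phys. {\bf 95}, 6986 (1991).
\bibitem{blokhuis} E. M. Blokhuis, J. Chem. Phys. {\bf 138}, 194711 (2013).
\bibitem{fp} O. Farago and P. Pincus, arXiv:cond-mat/0307213.
\bibitem{noguchi} H. Noguchi, Phys. Rev. E {\bf 102}, 053315 (2020);
arXiv:2009.09181.
\bibitem{hu1} M. Hu, J. J. Briguglio and M. Deserno, Biophys. J. {\bf 102},
1403 (2012).
\bibitem{hu2} M. Hu, D. H. de Jong, S. J. Marrink and M. Deserno, Faraday
Discuss. {\bf 161}, 365 (2013).
\bibitem{torres} A. Torres-S\'anchez, J. M. Vanegas and M. Arroyo, Phys. Rev.
Lett. {\bf 114}, 258102 (2015).
\bibitem{nakagawa} K. M. Nakagawa and H. Noguchi, arXiv:1607.08304.
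\bibitem{shh} D. R. Squire, A. C. Holt and W. G. Hoover, Physica {\bf 42}, 388
(1969).
\bibitem{lishchuk} S. V. Lishchuk, arXiv:0812.1133.
\bibitem{kovtun} P. Kovtun and A. Shukla, arXiv:1806.05774.
\bibitem{can} T. Can, M. Laskin and P. Wiegmann, arXiv:1411.3105.
\bibitem{urrutia} I. Urrutia, arXiv:1311.5176.
\bibitem{georgii} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}
(de Gruyter, Berlin, 1988), Chap.~8.
\bibitem{harasima} A. Harasima, Adv. Chem. Phys. {\bf 1}, 203 (1958).
\bibitem{terzi} M. M. Terzi, M. F. Erg\"uder and M. Deserno, J. Chem. Phys.
{\bf 151}, 164108 (2019).
\bibitem{ik} J. H. Irving and J. G. Kirkwood, J. Chem. Phys. {\bf 18}, 817
(1950).
\end{thebibliography}
\end{document}
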